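\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{Q.E.D.\par\medskip}

\title{THE FU\v C\'IK SPECTRUM WITH INDEFINITE WEIGHTS\\ HAS DIMENSION ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the asymmetric problem with two weights
\begin{equation}\label{P}
\left\{\begin{array}{l}
Lu=am(x)u^+-bn(x)u^-\ \mbox{ in }\Omega,\\
u=0\ \mbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
on a bounded domain $\Omega\subset\R^d$ of class $C^\infty$, $d\ge2$. We write $u^\pm:=\max\{\pm u,0\}$ and $Lu:=-\dv(p(x)\nabla u)+q(x)u$, where the matrix $p$ is symmetric and positive definite on $\overline\Omega$ and $q\ge0$. Unless otherwise stated, $p,q,m,n$ are $C^\infty$ on $\overline\Omega$. The weights $m,n\not\equiv0$ may vanish and change sign in any way. The Fu\v c\'ik spectrum $\Sigma$ consists of the pairs $(a,b)\in\R^2$ for which (\ref{P}) admits a solution $u\not\equiv0$. Solutions of one sign produce at most four vertical and horizontal lines, called the trivial lines, and $\Sigma^*$ denotes what is left of $\Sigma$ when they are removed.

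\medskip

On an interval the structure of $\Sigma$ is well understood. Alif and Gossez \cite{AG} proved, for continuous weights, that $\Sigma^*$ is a finite or countable union of strictly monotone $C^1$ curves. They also proved that if $m=n$ changes sign $N$ times, then each of the two quadrants where $ab<0$ contains $2N-1$ of these curves (cf.\ \cite{Al} for the Neumann problem, \cite{LY}, \cite{CCYZ} for the $p$-Laplacian with integrable weights, and \cite{PS} for a Weyl type law).

For $d\ge2$ one knows how to construct {\sl parts} of $\Sigma^*$: a first curve (cf.\ \cite{DG}, and \cite{ACCG1} for indefinite weights), curves issuing from the eigenvalues (cf.\ \cite{Sc}, \cite{BFS}), and infinitely many curves asymptotic to the trivial lines (cf.\ \cite{MP}). These constructions do not bound the size of the {\sl whole} spectrum. To our knowledge it has remained unknown, even for $L=-\Delta$ and $m=n=1$, whether $\Sigma$ can contain an open set. This is the ``open set problem'' of Dancer \cite{Da}, who settled it for generic domains. A functional variant of $\Sigma$ was shown to have empty interior in \cite{ACCG2}.

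\medskip

Our main purpose is to solve this problem for every smooth domain and all smooth weights. We prove (theorem \ref{main}) that for all $R,\eta>0$,
$$
\mbox{area}\,\big\{z\in\R^2:\ \mbox{dist}(z,\Sigma\cap[-R,R]^2)<\delta\big\}=O(\delta^{1-\eta})\quad\mbox{as }\delta\to0.
$$
So $\Sigma$ {\sl has measure zero, is nowhere dense and has dimension one}, as on an interval. Moreover each line through the origin, and each nontrivial vertical or horizontal line, meets $\Sigma$ in a set whose bounded parts have box dimension zero.

One would like to go further and recover the countable family of monotone curves of \cite{AG}. This is impossible in every dimension $d\ge2$, and ``box dimension zero'' is the exact substitute. Indeed, for $-\Delta$ on an annulus or a solid torus, a compact set $K\subset\,]0,+\infty[$ satisfies $\{1\}\times K\subset\Sigma^*$ for some smooth weights {\sl if and only if} it has box dimension zero (corollary \ref{iff}). For weights of class $C^s$, $s$ finite, such a section can have positive Hausdorff dimension.

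\medskip

Sections 2 and 3 are preparatory. The main theorem is proved in section 4. In section 5 we show what survives, for $d\ge2$, of the finiteness of the number of curves in the quadrants $ab<0$ of the one weight problem. The examples are built in section 6.

\medskip

Problem (\ref{P}) reduces in a standard way to the search for critical points of a function of finitely many variables, but this function is not smooth enough for Sard's theorem. We follow instead the principle of Yomdin \cite{Y1}, \cite{Y2} that the size of a set of critical values is governed by the rate of semialgebraic approximation. The work consists in obtaining this rate for a function defined through a nonsmooth elliptic equation. To that end we introduce a class of functions which is stable under $u\mapsto u^+$ and under $L^{-1}$, and we use quantitative unique continuation \cite{GL}, \cite{LM} to solve the equation with high precision in a bounded number of such operations.

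\medskip

Two questions are not decided here: whether $\Sigma$ can have interior points for nonsmooth data, and whether $\Sigma^*$ is a countable union of curves when $m=n=1$.

\section{Tame functions}

A subset of $\R^l$ has {\sl complexity} $\le D$ if it is a Boolean combination of at most $D$ sets $\{P>0\}$, with $P$ a real polynomial of degree $\le D$. The coefficients are unrestricted. The complexity of a function is that of its graph. We need four classical facts (cf.\ \cite{BCR} for (S1) and (S2), \cite{CEGS} for (S3), \cite{BG} for (S4)). In this section $Q\subset\R^l$ is a fixed compact box.

\begin{itemize}
\item[(S1)] A set defined from sets of bounded complexity by a first order formula of bounded length, with arbitrary real constants, has bounded complexity.
\item[(S2)] A subset of $\R$ of bounded complexity is a union of a bounded number of points and intervals. If $Z\subset\R\times\R^l$ has bounded complexity, its projection on $\R$ is a union of a bounded number of points and of open intervals over each of which $Z$ contains the graph of a $C^1$ map with monotone components.
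\item[(S3)] Given $N$ subsets of $\R^l$ of complexity $\le D$, there is a partition of $\R^l$, compatible with each of them, into at most $C(l,D)N^{c(l)}$ sets of complexity $\le C(l,D)$. The exponent depends only on $l$.
\item[(S4)] If $P$ has degree $\le D$ and has a coefficient of modulus $1$, then $|\{x\in Q:|P(x)|\le t\}|\le C(Q,D)t^{1/D}$.
\end{itemize}

We write $f\approx_\delta g$ if $|f-g|\le\delta$ on $Q$ outside a set of measure $\le\delta$. A $(D,N)${\sl -spline} is a sum of at most $N$ pieces $P_j\one_{E_j}$, where $P_j$ is a polynomial of degree $\le D$ and $E_j$ has complexity $\le D$.

\begin{defi}
{\rm A uniformly bounded family $\mathcal F$ of measurable functions on $Q$ is {\sl tame} if for each $\eta>0$ there is $D$ with the following property: for all $f\in\mathcal F$ and $0<\delta<1$, there is a $(D,D\delta^{-\eta})$-spline $g$ with $f\approx_\delta g$. A function $f$ is tame if $\{f\}$ is.}
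\end{defi}

From now on $0<\eta<1$ and
$$\tau:=\delta^\eta .$$
The constants $C$, and the meaning of the words ``bounded'' and ``small'', may depend on $\eta$ and on the families involved. They never depend on $\delta$ or on the particular member of a family.

Since $\eta$ is arbitrary, the members of a tame family can be approximated with precision $\delta^M$ by $(D,D\delta^{-\eta})$-splines, where $D=D(\eta,M)$. By (S3) one can also require that the $E_j$ form a partition of $Q$, and we will do so. Conversely, to prove tameness it suffices to reach, for small $\delta$, the precision $C\delta$ with a $(C,C\delta^{-c\eta})$-spline, provided $c$ {\sl does not depend on} $\eta$. Tameness is clearly preserved by adding dummy variables and by extending by zero to a larger box.

\begin{lem}\label{sum}
Let $\mathcal F$ be uniformly bounded and let $c>0$. Suppose that for each $\eta$ there are a tame family $\mathcal G$ and a constant $C$ such that, for $f\in\mathcal F$ and $\delta$ small,
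$$
f\approx_{C\delta}\sum_{j=1}^Nc_jg_j\quad\mbox{with } g_j\in\mathcal G,\quad |c_j|\le\delta^{-C},\quad N\le C\delta^{-c\eta}.
$$
Then $\mathcal F$ is tame.
\end{lem}

\pf Approximate each $g_j$ with precision $\delta^{C+c+2}$ by a $(D,D\delta^{-\eta})$-spline. The resulting sum has at most $CD\delta^{-(c+1)\eta}$ pieces. \QED

\begin{lem}\label{alg}
For each $D$, the functions $f:Q\to[-1,1]$ of complexity $\le D$ form a tame family.
\end{lem}

\pf The graph of $f$ has no interior point, so it lies in the zero set of the product of the nonzero polynomials which describe it. It is thus enough to prove the following, for all $D$, by induction on $e$. Consider the functions $f:E\to[-1,1]$, $E\subset Q$, of complexity $\le D$ which satisfy $P(x,f(x))=0$ for some polynomial $P(x,y)\not\equiv0$ of degree $\le D$ and of degree $\le e$ in $y$. Then the functions $f\one_E$ form a tame family.

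For $e=0$, $E$ is a null set. Let $P$ have degree $e\ge1$ in $y$. Normalize it so that the largest coefficient of $P_y$ has modulus 1, and remove from $E$ the null set where the coefficient of $y^e$ vanishes. Consider the finite set made of $\pm1$ and of the zeros in $[-1,1]$ of the $\partial_y^jP(x,\cdot)$, $1\le j\le e$. Let $z(x)$ be its point nearest to $f(x)$ (the smaller one in case of a tie). By (S1), $E$ splits into $e+2$ sets of bounded complexity, on each of which $z$ is constant or is a root of one of the $\partial_y^jP$. By the induction hypothesis, the functions $z\one_E$ form a tame family. Take a $(C,C\delta^{-\eta})$-spline $\tilde z\approx_{\tau\delta}z\one_E$ and put $\rho:=|f-z|$. On $\{\rho\le\delta\}$ we approximate $f$ by $\tilde z$.

Suppose $\rho(x)>\delta$. On $I:=[f-\rho,f+\rho]\subset[-1,1]$ the polynomial $P_y(x,\cdot)$ is monotone and does not change sign. Hence on one half of $I$ its modulus is at most $\sigma:=|P_y(x,f)|$. Rescaling, and using the equivalence of norms on polynomials of degree $\le D$, we get
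\begin{equation}\label{markov}
\max_I|P_{yy}(x,\cdot)|\le C\sigma/\rho,\qquad \max_{[-1,1]}|P_y(x,\cdot)|\le C\sigma\rho^{-D}.
\end{equation}
The second inequality and (S4), applied to a suitable coefficient of $P_y(x,\cdot)$, show that $\delta^{2D}/C\le\sigma\le C$ outside a set of measure $\le\delta$. Cut the set $\{\rho>\delta,\ \sigma\ge\delta^{2D}/C\}$ according to the signs of $f-z$ and $P_y(x,f)$ and to the position of their moduli in a geometric progression of ratio $1+\tau$. This gives at most $C\tau^{-2}\log^2(1/\delta)$ sets of bounded complexity, on each of which there are {\sl constants} $t,s$ with
$$
|f-z-t|\le\tau\rho,\qquad |P_y(x,f)/s-1|\le\tau .
$$
The polynomial map $\Phi_x(y):=y-P(x,y)/s$ fixes $f(x)$, and by (\ref{markov}), $|\Phi_x'|\le C\tau$ on $[f-2\tau\rho,f+2\tau\rho]$. Outside the exceptional set of $\tilde z$, this interval contains $\tilde z+t$. So for $J:=\lceil2/\eta\rceil$ and $\delta$ small, the iterate $\Phi_x^J(\tilde z+t)$ is within $\delta$ of $f$. These iterates define a spline of bounded degree with at most $C\tau^{-4}$ pieces of bounded complexity. \QED

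\begin{lem}\label{ops}
If $f,f_1,\dots,f_i$ range over tame families, then so do the following functions.
\begin{itemize}
\item[(i)] $g(f_1,\dots,f_i)$, for a fixed $g\in C^\infty(\R^i)$. This includes sums, products and smooth functions of the coordinates.
\item[(ii)] $f^\pm$; also $\one_{\{f>0\}}$, if $|\{0<f\le t\}|\le Ct^\theta$ for all $t>0$, with fixed $C,\theta>0$.
\item[(iii)] The integral of $f$ with respect to some of its variables.
\item[(iv)] $f\circ\phi$ on a box $Q'$, if $f$ has a bounded Lipschitz constant and $\phi$ is a fixed smooth diffeomorphism of a neighbourhood of $Q'$ onto an open subset of $Q$.
\end{itemize}
\end{lem}

\pf (i) Replace the $f_j$ by splines. On a large fixed box, replace $g$ by its Taylor polynomials of degree $\lceil1/\eta\rceil$ on a grid of mesh $\tau$. The composition is a spline with at most $C\tau^{-2i}$ pieces.

(ii) For $f^+$, replace $E_j$ by $E_j\cap\{P_j>0\}$. Next, $\one_{\{f>0\}}\approx_{C\delta}t^{-1}(f^+-(f-t)^+)$ for $t=\delta^{1/\theta}$, and lemma \ref{sum} applies.

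(iii) It suffices to treat one variable $y$, with $|f|\le1/2$. Take $g=\sum P_j\one_{E_j}\approx_{\delta^2}f$ and delete from $E_j$ the points where $|P_j|>1$. Then $\|f-g\|_1\le C\delta^2$, so that
$$
\int f\,dy\approx_{C\delta}\sum_j\int P_j\one_{E_j}\,dy .
$$
Each term is bounded. It is the sum of the increments of a polynomial over a bounded number of intervals, whose endpoints are functions of bounded complexity, by (S1) and (S2). So it has bounded complexity, and we conclude by lemmas \ref{alg} and \ref{sum}.

(iv) On a grid of mesh $\tau$ replace $\phi$ by Taylor polynomials $\tilde\phi$, with an error $\le\delta$ in $C^1$. On each cell, $\tilde\phi$ is injective with Jacobian bounded away from zero. If $g\approx_{\delta\tau^l}f$ is a spline, then $g\circ\tilde\phi$ is a spline with at most $C\tau^{-l-1}$ pieces, and $g\circ\tilde\phi\approx_{C\delta}f\circ\tilde\phi=f\circ\phi+O(\delta)$. \QED

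The last lemma of this section turns approximation in measure into pointwise information.

\begin{lem}\label{zero}
Let $\mathcal F$ be tame, let $h\ge0$ be Lipschitz on $Q$ and fix $\eta$. There is $C$ such that the following holds for small $\delta$. If $|h-f|\le\delta$ on a ball $B\subset Q$ for some $f\in\mathcal F$, then there are at most $C\delta^{-\eta}$ sets $Y_j\subset B$ of complexity $\le C$ such that $h\le C\delta$ on each $Y_j$, and $\bigcup Y_j$ meets every ball $B(\omega,\delta)\subset B$ with $h(\omega)=0$.
\end{lem}

\pf Let $A$ be the Lipschitz constant of $h$. Take a $(C,C\delta^{-\eta})$-spline $\sum P_j\one_{E_j}\approx_{\delta^{2l+1}}f$ and put
$$
T_j:=B\cap E_j\cap\{|P_j|\le(A+2)\delta\},\qquad Y_j:=\{x:\ x+[0,\delta^2]^l\subset T_j\}.
$$
A cube of side $\delta^2$ in $T_j$ contains a nonexceptional point, where $h\le(A+4)\delta$. Hence $h\le C\delta$ on $Y_j$.

If $h(\omega)=0$ and $B(\omega,\delta)\subset B$, all nonexceptional points of $B(\omega,\delta)$ lie in $\bigcup T_j$. So for some $j$, the set $T:=T_j\cap B(\omega,\delta)$ has measure $\ge\delta^{l+\eta}/C$. For each vector $e$ of the canonical basis in turn, replace $T$ by $\{x:x+[0,\delta^2]e\subset T\}$. Each step keeps the complexity bounded and, by (S2) and Fubini's theorem, removes a measure $\le C\delta^{l-1}\delta^2$. Since $\eta<1$, some point remains, and it belongs to $Y_j$. \QED

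\section{The Green operator}

Functions on $\Omega$ are extended by zero to a box containing $\overline\Omega$ in its interior. By lemma \ref{ops}, applied to a smooth defining function of $\Omega$, the function $\one_\Omega$ is tame, and so is every element of $C^\infty(\overline\Omega)$ or $C^\infty(\overline\Omega\times\overline\Omega)$. Since $\Omega$ is smooth, the usual bound for the remainder in Taylor's formula holds, up to a constant, between any two points of $\overline\Omega$.

We say that a family of operators $T$ on $L^\infty(\Omega)$ {\sl preserves tameness} if, whenever $f(x,\omega)$ ranges over a tame family on $\Omega\times Q$ ($Q$ any box, possibly a point), the functions $(Tf(\cdot,\omega))(x)$ form a tame family. Our aim is to prove this for $L^{-1}$ and for some of its perturbations.

Let $G$ denote both the inverse of $L$ under the Dirichlet condition and its kernel. This kernel is symmetric, is smooth on $\overline\Omega\times\overline\Omega$ off the diagonal, and vanishes when $x$ or $y$ is on $\partial\Omega$. We only need the following weak form of the classical estimates:
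\begin{equation}\label{green}
|\partial^\alpha G(x,y)|\le C_\alpha|x-y|^{1-d-|\alpha|}.
\end{equation}

\begin{lem}\label{H}
The function $H(x,y):=|x-y|^{2d}G(x,y)$ is tame.
\end{lem}

\pf By (\ref{green}), $H$ is Lipschitz on $\R^{2d}$. By a partition of unity it suffices to treat $\psi H$, where $\psi$ is smooth and supported close to a point $(x_0,x_0)$, $x_0\in\overline\Omega$. Choose coordinates $X=(X',X_d)$ near $x_0$ in which $\Omega$ is given by $X_d>0$ (a translation will do if $x_0\in\Omega$). Let $\zeta$ be a cut-off function in this chart, equal to 1 near $x_0$. For small $t=(t',t_d)\in\R^d$, the formula $X\mapsto X+\zeta(X)(t',t_dX_d)$ defines a diffeomorphism $\phi_t$ of $\overline\Omega$. Put $G^t(x,y):=G(\phi_tx,\phi_ty)$. We claim that, at $t=0$,
\begin{equation}\label{conormal}
|\partial_t^\gamma\partial_x^\alpha G^t(x,y)|\le C_{\alpha\gamma}|x-y|^{-d-|\alpha|}.
\end{equation}

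Indeed $G^t$ is the Green function of the operator $L_t$ obtained by transporting the quadratic form of $L$ by $\phi_t$. The coefficients of $L_t$ are smooth in $(t,x)$, so $t\mapsto L_t^{-1}$ is smooth with values in the bounded operators from $L^2$ to $H^2\cap H_0^1$. Let $w_t$ be a smooth family of solutions of $L_tw_t=0$ in $\Omega\cap B(x,\rho)$ which vanish on $\partial\Omega\cap B(x,\rho)$. Then at $t=0$,
\begin{equation}\label{local}
|\partial_t^\gamma\partial^\alpha w_t(x)|\le C\rho^{-d/2-|\alpha|}\max_{\gamma'\le\gamma}\|\partial_t^{\gamma'}w_t\|_{L^2(\Omega\cap B(x,\rho))}.
\end{equation}
To see this, note that $L\partial_t^\gamma w_t$ is a sum of second order operators with smooth coefficients applied to the $\partial_t^{\gamma'}w_t$, $\gamma'<\gamma$. After rescaling the ball to unit size, (\ref{local}) follows by induction on $\gamma$ from the interior and boundary elliptic estimates on shrinking balls.

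Take $\rho=|x-y|/3$ and $w_t=L_t^{-1}f$, with $f\in L^2$ supported in $B(y,\rho)$. By duality, (\ref{local}) bounds the norm of $\partial_t^\gamma\partial_x^\alpha G^t(x,\cdot)$ in $L^2(\Omega\cap B(y,\rho))$ by $C\rho^{-d/2-|\alpha|}$. A second application of (\ref{local}), at the point $y$ and with $w_t=\partial_x^\alpha G^t(x,\cdot)$, gives (\ref{conormal}).

Let $X,Y$ be the coordinates of $x,y$, and regard $G$ as a function of $Y$ and $Z:=X-Y$. Near the support of $\psi$, $G^t=G(Y'+t',(1+t_d)Y_d,Z',(1+t_d)Z_d)$. So at $t=0$,
$$
\partial_{t'}^\beta\partial_{t_d}^jG^t=\sum_{i=0}^j\binom ji Y_d^iZ_d^{j-i}\,\partial_{Y_d}^i\partial_{Z_d}^{j-i}\partial_{Y'}^\beta G .
$$
By induction on $j$, (\ref{conormal}) yields
$$
|\partial_{Y'}^\beta\partial_{Y_d}^j\partial_Z^\alpha G|\le CY_d^{-j}|Z|^{-d-|\alpha|}.
$$
The same bounds hold for $\psi H$ on the convex set $\{Y_d>0,\ Y_d+Z_d>0\}$, $Z\ne0$, and $\psi H$ vanishes outside this set.

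Discard the points where $Y_d<\delta$ or $|Z|<\delta$. Decomposing dyadically in $Y_d$ and $Z$ and then subdividing, cover the rest of the support by at most $C\tau^{-2d}\log^2(1/\delta)$ disjoint boxes with sides of order $\tau$ in $Y'$, $\tau Y_d$ in $Y_d$ and $\tau|Z|$ in $Z$. On the intersection of such a box with the above convex set, $\psi H$ differs from a Taylor polynomial of degree $J$ by at most $C\delta^{-d}\tau^{J+1}$. This is $\le\delta$ if $J\eta\ge d+1$. Hence $\psi H$ is tame in the variables $(Y,Z)$, and part (iv) of lemma \ref{ops} concludes. \QED

Fix a smooth $\chi$ with $\chi=1$ on $]-\infty,1]$ and $\chi=0$ on $[2,+\infty[$. For $0<r\le1$ we split $G=G_r+S_r$, where $S_r(x,y):=\chi(r/|x-y|)G(x,y)$. The kernel $G_r$ vanishes for $|x-y|\ge r$, and by (\ref{green}),
\begin{equation}\label{split}
\|G_r\|_{L^\infty\to L^\infty}\le Cr,\qquad |\partial^\alpha S_r(x,y)|\le C_\alpha r^{-|\alpha|}\max(r,|x-y|)^{1-d}.
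\end{equation}

\begin{lem}\label{Gtame}
The family made of $G$ and of the $G_r$, $0<r\le1$, preserves tameness.
\end{lem}

\pf With $\sigma:=\min(r/|x-y|,2)$ one has $r^{2d}S_r=\sigma^{2d}\chi(\sigma)H$. By lemmas \ref{alg}, \ref{ops} and \ref{H}, these kernels form a tame family, and so the operators $r^{2d}S_r$ preserve tameness. Now $Gf=S_\delta f+O(\delta)$. Also $G_rf=O(\delta)$ if $r\le\delta$, and $G_rf=S_\delta f-S_rf+O(\delta)$ if $r>\delta$. Lemma \ref{sum} applies. \QED

Let $\Lambda>0$ and $\kappa:=\Lambda+1$. Let $0<\mu_1<\mu_2\le\dots$ be the Dirichlet eigenvalues of $L$ without weight, with orthonormal eigenfunctions $e_i$, and fix $k\ge1$ with $\mu_{k+1}\ge\kappa$. We identify the span of $e_1,\dots,e_k$ with $\R^k$ and call $\Pi$ the orthogonal projection onto it. For a measurable $V$ with $|V|\le\Lambda$, we have
$$A_V:=L+\kappa\Pi-V\ge1\quad\mbox{on }L^2(\Omega).$$
Elliptic regularity then gives, with $C$ independent of $V$,
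\begin{equation}\label{Ld}
\|A_V^{-1}f\|_\infty\le C\|f\|_{L^d}.
\end{equation}

\begin{lem}\label{res}
If $V$ ranges over a tame family with $|V|\le\Lambda$, then the operators $A_V^{-1}$ preserve tameness.
\end{lem}

\pf The operators $W:=V-\kappa\Pi$ preserve tameness. The operators $B:=(I-GW)^{-1}=I+A_V^{-1}W$ are uniformly bounded on $L^\infty$, and $A_V^{-1}=BG$. So it suffices to consider $B$. For small $\delta$, $T:=(I-G_\tau W)^{-1}$ has norm $\le2$. Since $T^{-1}-B^{-1}=S_\tau W$, we have $B=T+TS_\tau WB=T+BS_\tau WT$, and therefore
\begin{equation}\label{ident}
B=T+T(S_\tau+S_\tau WBS_\tau)WT .
\end{equation}
Replace $T$ by $\tilde T:=\sum_{j=0}^J(G_\tau W)^j$. Take a grid of mesh $\tau^2$ in $\R^d$, and replace the kernel $S_\tau$, on the part in $\Omega\times\Omega$ of each product of two cells, by a Taylor polynomial of degree $J$. Call $\tilde S$ the result. By (\ref{split}) the errors in operator norm are $O(\tau^{J+2-d})$, which is $O(\delta)$ for a suitable $J=J(\eta)$.

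Let $\pi_i$ run through the functions $x^\alpha\one_{\Omega\cap E}$, where $|\alpha|\le J$ and $E$ is a cell meeting $\Omega$. There are at most $C\tau^{-2d}$ of them, and they lie in a tame family independent of $\delta$. The kernel of $\tilde S$ has the form $\sum c_{ij}\pi_i(x)\pi_j(y)$ with $|c_{ij}|\le\delta^{-C}$. Since $WB$ is bounded, the same is true, with other constants $c_{ij}$, of $\tilde S+\tilde SWB\tilde S$. Thus (\ref{ident}) gives
$$
Bf=\tilde Tf+\sum_{i,j}c_{ij}\,(\tilde T\pi_i)(x)\int_\Omega\pi_j\,W\tilde Tf(\cdot,\omega)+O(\delta).
$$
By lemmas \ref{ops} and \ref{Gtame}, $\tilde Tf$ and the at most $C\tau^{-4d}$ functions which multiply the $c_{ij}$ lie in a tame family independent of $\delta$. Lemma \ref{sum} applies. \QED

\section{The two weights problem}

For a bounded set $E\subset\R^l$, $\dim E$ denotes the upper box dimension, i.e.\ the infimum of those $\beta\ge0$ for which the $\delta$-neighbourhood of $E$ has measure $O(\delta^{l-\beta})$. It is at least the Hausdorff dimension. Put $\Sigma_R:=\Sigma\cap[-R,R]^2$.

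\begin{theo}\label{main}
Let $R>0$.
\begin{itemize}
\item[(i)] $\dim\Sigma_R\le1$.
\item[(ii)] $\dim(\Sigma_R\cap\ell)=0$ for every line $\ell$ through the origin, and for every vertical or horizontal line $\ell$ other than the trivial lines.
\end{itemize}
\end{theo}

Since $\Sigma$ is closed and contains a line, we obtain the following

\begin{coro}
$\Sigma$ is nowhere dense, has Lebesgue measure zero and has Hausdorff dimension one. The eigenvalues $\lambda$ of the Dirichlet problem $Lu=\lambda(mu^+-nu^-)$ form a set of Hausdorff dimension zero.
\end{coro}

\begin{rem}
{\rm The proof only uses that $m$ and $n$ are tame. So it also covers weights such as $g^+$, $|g|$ or $g\one_E$, with $g$ smooth and $E$ a semialgebraic set or a smooth subdomain, as well as finite sums of these.}
\end{rem}

Fix $R$, and write $f_{a,b}(u):=amu^+-bnu^-$. For $|a|,|b|\le R+1$ this is pointwise Lipschitz in $u$ with constant $\Lambda:=(R+1)\max(\|m\|_\infty,\|n\|_\infty)$. We use the notations $\kappa,k,\Pi,A_V$ of section 3 with this $\Lambda$. By elliptic regularity, the triples $(u,a,b)$ which solve (\ref{P}) with $\|u\|_2=1$ and $|a|,|b|\le R$ form a compact subset of $C^1(\overline\Omega)\times\R^2$. Let $\mathcal U$ be the set of the corresponding $u$.

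\begin{lem}\label{small}
There are $C$ and $\theta\in\,]0,1]$ such that $|\{x\in\Omega:|u(x)|\le t\}|\le Ct^\theta$ for all $u\in\mathcal U$ and $t>0$.
\end{lem}

\pf We use the following result, which goes back to \cite{GL} and is contained in the Remez inequality of \cite{LM} (lemma 4.2 there and the remark after it). Let $\dv(A\nabla v)=0$ in a ball $B$, with $A$ symmetric, Lipschitz and uniformly elliptic, and let $B'$ be the concentric ball which is smaller by a suitable dimensional factor. Then
$$|\{x\in B':|v(x)|\le t\,{\textstyle\sup_{B'}}|v|\}|\le Ct^\theta,$$
where $C,\theta>0$ depend only on $B$, on the ellipticity and Lipschitz constants of $A$, and on an upper bound for $\sup_B|v|/\sup_{B'}|v|$.

Each $u\in\mathcal U$ solves a linear equation $-\dv(p\nabla u)=c(x)u$ with $|c|\le C$. Near a boundary point, pass to normal geodesic coordinates for the metric $p^{-1}$. The equation keeps its form and $p_{id}=0$ for $i<d$. So the odd extension of $u$ solves an equation of the same form, with Lipschitz $p$. Every point of $\overline\Omega$ can thus be treated as an interior point.

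On a small ball $B$ around such a point, independent of $u$, the solution $w$ of the linear equation with boundary value 1 satisfies $1/2\le w\le2$ and $|\nabla w|\le C$. Then $v:=u/w$ solves $\dv(w^2p\nabla v)=0$. By unique continuation and the compactness of $\mathcal U$, $\sup_{B'}|u|$ is bounded below on $\mathcal U$. Hence the quoted estimate holds uniformly, and finitely many balls $B'$ cover $\overline\Omega$. \QED

\begin{lem}\label{Utame}
$\mathcal U$ is tame. So is the family of potentials $am\one_{\{u>0\}}+bn\one_{\{u<0\}}$, where $u\in\mathcal U$ and $|a|,|b|\le R$.
\end{lem}

\pf Write $u=G_\tau f_{a,b}(u)+s$, where $s:=S_\tau f_{a,b}(u)$. By (\ref{split}), $|\partial^\alpha s|\le C_\alpha\tau^{-|\alpha|}$ on $\overline\Omega$. Define $v_0:=0$ and $v_{j+1}:=G_\tau f_{a,b}(v_j)+s$. For $J:=\lceil2/\eta\rceil$ and $\delta$ small,
$$\|u-v_J\|_\infty\le(C\tau)^J\|u\|_\infty\le\delta .$$

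Let $E$ be a cell of a grid of mesh $\tau$ and let $E'$ be the concentric cube of side $(2J+1)\tau$. For fixed $J$, the functions $s\one_{E'}$, for all $u,a,b,\tau$ and $E$, form a tame family. Indeed, given $\eta'$ and $\delta'$, cut $E'$ into $O(\delta'^{-d\eta'})$ cubes of side $\le\tau\delta'^{\eta'}$. On each of them $s$ is within $C\delta'$ of $\one_\Omega$ times a Taylor polynomial of degree $\lceil1/\eta'\rceil$, which is bounded on that cube. None of these bounds depends on $\tau$, and lemma \ref{sum} applies.

Since the kernel $G_\tau$ vanishes for $|x-y|\ge\tau$, the function $v_J\one_E$ does not change when $s$ is replaced by $s\one_{E'}$ in the iteration. By lemmas \ref{ops} and \ref{Gtame}, it therefore lies in a tame family which depends only on $J$. As $v_J$ is the sum of at most $C\tau^{-d}$ such functions, $\mathcal U$ is tame by lemma \ref{sum}. The second statement follows from lemmas \ref{small} and \ref{ops}. \QED

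We now reduce (\ref{P}) to finite dimension. For $\omega=(\xi,a,b)$ with $\xi\in\R^k$ and $|a|,|b|\le R+1$, the functional
$$
I_\omega(u):=\frac12\int_\Omega\big(p\nabla u\cdot\nabla u+qu^2-am(u^+)^2-bn(u^-)^2\big)+\frac\kappa2|\Pi u-\xi|^2
$$
is strictly convex and coercive on $H_0^1(\Omega)$, because $L+\kappa\Pi-\Lambda\ge1$. Its minimizer $U=U(\omega)$ is the unique solution of
\begin{equation}\label{U}
(L+\kappa\Pi)U=f_{a,b}(U)+\kappa\xi .
\end{equation}
One can always write $f_{a,b}(v)-f_{a,b}(v')=V(v-v')$ with $|V|\le\Lambda$. So (\ref{Ld}) shows that $U$ is bounded, and then Lipschitz, from the box $Q:=[-2,2]^k\times[-R-1,R+1]^2$ into $L^\infty(\Omega)$.

Put $F(\omega):=I_\omega(U(\omega))$. The increment $F(\omega')-F(\omega)$ lies between the values of $I_{\omega'}-I_\omega$ at $U(\omega')$ and at $U(\omega)$. Hence $F$ is $C^1$, with
\begin{equation}\label{dF}
\partial_\xi F=\kappa(\xi-\Pi U),\quad \partial_aF=-\frac12\int_\Omega m(U^+)^2,\quad \partial_bF=-\frac12\int_\Omega n(U^-)^2 .
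\end{equation}
Moreover $F$ is positively homogeneous of degree 2 in $\xi$, so that
\begin{equation}\label{euler}
2F=\xi\cdot\partial_\xi F .
\end{equation}

Let $\mathcal S$ be the set of points $(\Pi u,a,b)$, where $(u,a,b)$ is one of the normalized triples considered above. It is a compact subset of the interior of $Q$, and its projection on the $(a,b)$ plane is $\Sigma_R$. At a point of $\mathcal S$ one has $U=u$ and $\partial_\xi F=0$.

\begin{prop}\label{cover}
For each $\eta$ there is $C$ such that, for small $\delta$, the $\delta$-neighbourhood of $\mathcal S$ is covered by at most $C\delta^{-(k+3)\eta}$ sets $Z\subset Q$ of complexity $\le C$, which lie within distance $2\delta^\eta$ of $\mathcal S$ and on which $|F|+|\partial_\xi F|\le C\delta$.
\end{prop}

\pf Cover $\mathcal S$ by at most $C\tau^{-k-2}$ balls $B(\omega_0,\tau/2)$ with $\omega_0=(\xi_0,a_0,b_0)\in\mathcal S$. For such a centre, put
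$$
u_0:=U(\omega_0),\qquad V:=a_0m\one_{\{u_0>0\}}+b_0n\one_{\{u_0<0\}},
$$
$$
\Psi_\omega(v):=A_V^{-1}\big(f_{a,b}(v)-Vv+\kappa\xi\big).
$$
By (\ref{U}), $U(\omega)$ is a fixed point of $\Psi_\omega$.

Let $A$ be the Lipschitz constant of $U$, let $|\omega-\omega_0|\le\tau$, and let $v,v'$ be within $2A\tau$ of $u_0$ in $L^\infty$. Where $|u_0|>2A\tau$, both $v$ and $v'$ have the sign of $u_0$. At such points $f_{a,b}(v)-Vv$ equals $(a-a_0)mv$ or $(b-b_0)nv$, and likewise for $v'$. The remaining points of $\Omega$ form a set of measure $\le C\tau^\theta$, by lemma \ref{small}. Consequently, by (\ref{Ld}),
$$
\|\Psi_\omega(v)-\Psi_\omega(v')\|_\infty\le C\tau^{\theta/d}\|v-v'\|_\infty .
$$
This applies in particular on the closed ball of centre $U(\omega)$ and radius $A\tau$, which contains $u_0$. So for $J:=\lceil2d/(\theta\eta)\rceil$,
\begin{equation}\label{iter}
\|\Psi_\omega^J(u_0)-U(\omega)\|_\infty\le C\delta^2\quad\mbox{if }|\omega-\omega_0|\le\tau .
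\end{equation}

The number $J$ does not depend on $\delta$. By lemmas \ref{ops}, \ref{res} and \ref{Utame}, the functions $(x,\omega)\mapsto\Psi_\omega^J(u_0)(x)$, for $\omega_0\in\mathcal S$, form a tame family on $\Omega\times Q$. Consider the Lipschitz function
$$h(\omega):=\sum_{i=1}^k\Big|\xi_i-\int_\Omega U(\omega)e_i\Big|,$$
which vanishes on $\mathcal S$. Replacing $U(\omega)$ by $\Psi^J_\omega(u_0)$ in this formula gives a member of a tame family on $Q$, independent of $\delta$. By (\ref{iter}) this member is within $\delta$ of $h$ on $B(\omega_0,\tau)$.

Apply lemma \ref{zero} on each ball $B(\omega_0,\tau)$, and take for the sets $Z$ the $3\delta$-neighbourhoods of the sets $Y_j$. They cover the $\delta$-neighbourhood of $\mathcal S$, and $h\le C\delta$ on them. The conclusion follows from (\ref{dF}) and (\ref{euler}). \QED

\noindent{\bf Proof of Theorem \ref{main}.} Let $\ell=\{z+se:s\in\R\}$, $|e|=1$, be a line of the $(a,b)$ plane, let $Z$ be one of the sets of proposition \ref{cover}, and put $Z_\ell:=Z\cap(\R^k\times\ell)$. Suppose that
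\begin{equation}\label{trans}
|\partial_eF|\ge c_0>0\quad\mbox{on }Z_\ell .
\end{equation}
By (S2), the projection of $Z_\ell$ on $\ell$ consists of a bounded number of points and of intervals $I$ over which $Z_\ell$ contains a $C^1$ graph $(\xi(s),z+se)$ with monotone components $\xi_i$. Along this graph $\partial_eF$ has a constant sign, and $\int_I|\xi'|\le4k$. Since $dF/ds=\partial_\xi F\cdot\xi'+\partial_eF$, we get
$$
c_0|I|\le2\sup_Z|F|+4k\sup_Z|\partial_\xi F|\le C\delta .
$$
Let $\Sigma_R^\delta$ be the $\delta$-neighbourhood of $\Sigma_R$. It is covered by the projections of the sets $Z$. So if (\ref{trans}) holds for all of them, then
\begin{equation}\label{length}
\mbox{length}\,(\Sigma_R^\delta\cap\ell)\le Cc_0^{-1}\delta^{1-(k+3)\eta},
\end{equation}
with $C$ independent of $\ell$. Note that $k$ does not depend on $\eta$.

Testing (\ref{P}) with $u$ and using (\ref{dF}), we find $a\partial_aF+b\partial_bF\le-\mu_1/2$ on $\mathcal S$. Hence this quantity is $\le-\mu_1/4$ on all the sets $Z$ when $\delta$ is small. So (\ref{trans}) holds for all lines through the origin, with the same $c_0$. Since $\eta$ is arbitrary, (\ref{length}) proves (ii) for these lines. Integrating (\ref{length}) in polar coordinates gives $|\Sigma_R^\delta|\le C\delta^{1-(k+3)\eta}$, which proves (i).

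Finally let $\ell$ be a nontrivial vertical line. A solution $u\not\equiv0$ with $(a,b)\in\ell$ has $u^-\not\equiv0$, and testing (\ref{P}) with $u^-$ gives $b\int n(u^-)^2>0$. So $\partial_bF$ does not vanish on the compact set $\mathcal S\cap(\R^k\times\ell)$. By compactness, the sets $Z_\ell$ lie in any given neighbourhood of this set when $\delta$ is small. Thus (\ref{trans}) and (\ref{length}) hold again. For horizontal lines, use $u^+$ and $\partial_aF$. \QED

\section{The one weight problem}

Let $m=n$ change sign. Then $\Sigma$ contains diagonal points $(\lambda,\lambda)$ with $\lambda\to\pm\infty$, and $\Sigma^*$ meets all four quadrants (cf.\ \cite{ACCG1}). On an interval, a weight with finitely many changes of sign gives finitely many curves in the quadrants $ab<0$ (cf.\ \cite{AG}, theorem 4.4), so that this part of $\Sigma$ stays within a bounded distance of the axes. The latter property persists in every dimension.

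\begin{prop}
Suppose that $m=n$, that $m\ne0$ on $\partial\Omega$ and that $\nabla m\ne0$ on $\{m=0\}$. Then there is $C$ such that $\min(|a|,|b|)\le C$ for all $(a,b)\in\Sigma$ with $ab<0$. In particular, each line of negative slope through the origin meets $\Sigma$ in a compact set of box dimension zero.
\end{prop}

\pf Let $\varrho$ be a smooth defining function of $\Omega$, positive in $\Omega$, and put $\psi:=\varrho m$. The function $g:=p\nabla\psi\cdot\nabla\psi$ is positive near the zero set $\Gamma$ of $\psi$ in $\overline\Omega$. For smooth $c$ and $j\ge0$,
$$
L(c\psi^{j+2})=-(j+2)(j+1)cg\,\psi^j+\psi^{j+1}\cdot(\mbox{a smooth function}).
$$
So we can choose $c_0$ and then $c_1$, smooth near $\Gamma$, such that $\phi:=\psi+c_0\psi^2+c_1\psi^3$ satisfies $L\phi=O(\psi^2)$. Cutting off $c_0$ and $c_1$ outside a small neighbourhood of $\Gamma$, we can also assume $1+c_0\psi+c_1\psi^2\ge1/2$ on $\overline\Omega$. Then $\phi=0$ on $\partial\Omega$, $m\phi\ge\varrho m^2/2$, and $|L\phi|\le Cm\phi$.

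If $u\not\equiv0$ solves (\ref{P}) with $a>0>b$, then
$$
\min(a,|b|)\int_\Omega m\phi|u|\le\int_\Omega m\phi\,(au^++|b|u^-)=\int_\Omega uL\phi\le C\int_\Omega m\phi|u| .
$$
Since $m\phi>0$ a.e., the bound follows. If $a<0<b$, replace $u$ by $-u$. The last statement now follows from theorem \ref{main}. \QED

\section{Cantor sets in the spectrum}

We come back to two weights and show that part (ii) of theorem \ref{main} cannot be improved. Write the points of $\R^d$ as $(r\cos t,r\sin t,z)$, $z\in\R^{d-2}$, and take
\begin{equation}\label{torus}
L=-\Delta,\qquad\Omega=\{(r-2)^2+|z|^2<1\}.
\end{equation}

\begin{theo}\label{ex}
Assume (\ref{torus}) and let $K\subset\,]0,+\infty[$ be compact. If $\dim K<1/(s+3)$ for an integer $s\ge0$, then there exist $m\in C^s(\overline\Omega)$ and a positive $n\in C^\infty(\overline\Omega)$ such that $\{1\}\times K\subset\Sigma^*$. If $\dim K=0$, one can take $m\in C^\infty(\overline\Omega)$.
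\end{theo}

Together with theorem \ref{main}, this gives the following

\begin{coro}\label{iff}
Assume (\ref{torus}). A compact set $K\subset\,]0,+\infty[$ satisfies $\{1\}\times K\subset\Sigma^*$ for some $C^\infty$ weights if and only if $\dim K=0$. Since such a set can be uncountable, $\Sigma^*$ need not be contained in a countable union of strictly monotone curves.
\end{coro}

The proof separates variables and prescribes the zero-function, in the sense of \cite{AG}, of a periodic equation. Binding and Rynne observed that periodic problems can have additional half-eigenvalues \cite{BR1}, and they passed from periodic problems to annuli for the $p$-Laplacian \cite{BR2}. The first step below is the classical construction of a function with prescribed critical values (cf.\ \cite{BN}).

\medskip

\noindent{\bf Proof of Theorem \ref{ex}.} We can assume $K\neq\emptyset$. Let $\mu>0$ and $w>0$ be the principal Dirichlet eigenvalue and eigenfunction of $-\Delta w=\mu r^{-2}w$ in $\Omega$. By simplicity, $w$ does not depend on $t$. Choose $\nu$ with $\nu\min K\ge\mu+1$, and put
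$$
E:=\{\pi/\sqrt{\nu b-\mu}:\ b\in K\}\subset\,]0,\pi],\qquad\rho:=\tfrac12\min E .
$$
Then $\dim E=\dim K$, and $E$ is a null set. When $\dim K=0$, the functions below are taken of class $C^\infty$.

\medskip

{\sl Step 1: a nonincreasing $C^{s+3}$ function $g:[0,\rho]\to[\min E,\max E]$ for which every point of $E$ is a critical value.} Let $l_1\ge l_2\ge\dots$ be the lengths of the bounded components (gaps) of $\R\setminus E$. The left endpoints of the first $j$ gaps are $l_j$-separated, so $l_j=O(j^{-1/\beta})$ for every $\beta>\dim E$. Put $h_j:=c/(j\log^2(j+1))$, with $c>0$ such that $\sum h_j\le\rho$. For $e\in E$, let $t(e)$ be the sum of the $h_j$ over the gaps lying above $e$. Let $t_j$ be the value of this function at the upper end of the $j$th gap. The intervals $]t_j,t_j+h_j[$ are disjoint and contain no point $t(e)$. Take $\psi\ge0$ in $C_c^\infty(]0,1[)$ with integral 1, and define
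$$
g(0):=\max E,\qquad g'(t):=-\sum_j\frac{l_j}{h_j}\,\psi\Big(\frac{t-t_j}{h_j}\Big).
$$
The terms have disjoint supports and, if there are infinitely many, $l_jh_j^{-s-3}\to0$. Hence $g\in C^{s+3}$, and this holds for every $s$ if $\dim E=0$. Finally $g'(t(e))=0$, and $g(t(e))=e$ because $E$ is a null set.

\medskip

{\sl Step 2: the periodic equation.} Put $\varphi(t):=t+2\pi-g(t)$ on $[0,\rho]$. Then $\varphi'\ge1$ and $\varphi([0,\rho])\subset[\pi,2\pi-\rho]$. Define $\alpha(t):=t$ on $[0,\rho]$ and $\alpha:=\pi+\varphi^{-1}$ on $\varphi([0,\rho])$. Since $\rho<\pi$, $\alpha$ extends to a $C^{s+3}$ function on $\R$ whose derivative is positive and $2\pi$-periodic. Put
$$y:=(\alpha')^{-1/2},\qquad M:=(\alpha')^2-y''/y\in C^s .$$
A direct computation shows that $y\sin(\alpha-t_0)$ solves $-v''=Mv$ for every constant $t_0$.

Let $e\in E$ and $t_0:=t(e)$. This solution vanishes at $t_0$ and at $\varphi(t_0)=t_0+2\pi-e$, and it is positive in between. Its slopes at these two points are $\sqrt{\alpha'(t_0)}=1$ and $-\sqrt{\alpha'(\varphi(t_0))}=-1$, since $\varphi'(t_0)=1$. Continue it on $[\varphi(t_0),t_0+2\pi]$ by $-(e/\pi)\sin(\pi(t-\varphi(t_0))/e)$. We obtain a $2\pi$-periodic sign-changing solution $v$ of
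$$
-v''=M(t)v^+-(\pi/e)^2v^- .
$$

{\sl Step 3: the weights.} Put $m:=(\mu+M(t))/r^2$ and $n:=\nu/r^2$. Given $b\in K$, take $e=\pi/\sqrt{\nu b-\mu}$ and $u:=w\,v(t)$. Then $u=0$ on $\partial\Omega$ and
$$
-\Delta u=r^{-2}w\,(\mu v-v'')=mu^+-bnu^- ,
$$
so $(1,b)\in\Sigma$. We have $\int|\nabla u^+|^2=\int m(u^+)^2>0$. If $1$ were the positive principal eigenvalue for the weight $m$, then $u^+$ would be a principal eigenfunction, hence positive in $\Omega$, which is false. The same argument applies to $b$, $n$ and $u^-$. Thus $(1,b)$ lies on no trivial line. \QED

\begin{rem}
{\rm Uncountable sections also occur with two positive smooth weights. Indeed $M$ depends only on $E$. One can first choose a Cantor set $E\subset\,]0,\pi]$ with $\dim E=0$, and then shrink the cross-section of $\Omega$ in (\ref{torus}) until $\mu>\max|M|$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} M. ALIF, Fu\v c\'ik spectrum for the Neumann problem with indefinite weights, arXiv:math/0011027.

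\bibitem{AG} M. ALIF and J.-P. GOSSEZ, On the Fu\v c\'ik spectrum with indefinite weights, arXiv:math/0011026.

\bibitem{ACCG1} M. ARIAS, J. CAMPOS, M. CUESTA and J.-P. GOSSEZ, Asymmetric elliptic problems with indefinite weights, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 19 (2002), 581-616.

\bibitem{ACCG2} M. ARIAS, J. CAMPOS, M. CUESTA and J.-P. GOSSEZ, The functional Fu\v c\'ik spectrum has empty interior, Proc. Roy. Soc. Edinburgh A, 133 (2003), 3-10.

\bibitem{BN} S. BATES and A. NORTON, On sets of critical values in the real line, Duke Math. J., 83 (1996), 399-413.

\bibitem{BFS} A. K. BEN-NAOUM, C. FABRY and D. SMETS, Structure of the Fu\v c\'ik spectrum and existence of solutions for equations with asymmetric nonlinearities, Proc. Roy. Soc. Edinburgh A, 131 (2001), 241-265.

\bibitem{BR1} P. BINDING and B. RYNNE, Half-eigenvalues of periodic Sturm-Liouville problems, J. Diff. Equat., 206 (2004), 280-305.

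\bibitem{BR2} P. BINDING and B. RYNNE, Variational and non-variational eigenvalues of the $p$-Laplacian, J. Diff. Equat., 244 (2008), 24-39.

\bibitem{BCR} J. BOCHNAK, M. COSTE and M.-F. ROY, Real algebraic geometry, Springer, 1998.

\bibitem{BG} Yu. BRUDNYI and M. GANZBURG, On an extremal problem for polynomials in $n$ variables, Math. USSR Izv., 7 (1973), 345-356.

\bibitem{CEGS} B. CHAZELLE, H. EDELSBRUNNER, L. GUIBAS and M. SHARIR, A singly exponential stratification scheme for real semi-algebraic varieties and its applications, Theoret. Comput. Sci., 84 (1991), 77-105.

\bibitem{CCYZ} W. CHEN, J. CHU, P. YAN and M. ZHANG, On the Fu\v c\'ik spectrum of the scalar $p$-Laplacian with indefinite integrable weights, Bound. Value Probl., 2014.

\bibitem{Da} E. N. DANCER, Generic domain dependence for non-smooth equations and the open set problem for jumping nonlinearities, Topol. Methods Nonlinear Anal., 1 (1993), 139-150.

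\bibitem{DG} D. DE FIGUEIREDO and J.-P. GOSSEZ, On the first curve of the Fu\v c\'ik spectrum of an elliptic operator, Diff. Int. Equat., 7 (1994), 1285-1302.

\bibitem{GL} N. GAROFALO and F.-H. LIN, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, Indiana Univ. Math. J., 35 (1986), 245-268.

\bibitem{LY} W. LI and P. YAN, Various half-eigenvalues of scalar $p$-Laplacian with indefinite integrable weights, Abstr. Appl. Anal., 2009, article 109757.

\bibitem{LM} A. LOGUNOV and E. MALINNIKOVA, Quantitative propagation of smallness for solutions of elliptic equations, Proc. Int. Congress of Math., Rio de Janeiro, 2018; arXiv:1711.10076.

\bibitem{MP} R. MOLLE and D. PASSASEO, Infinitely many new curves of the Fu\v c\'ik spectrum, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 32 (2015), 1145-1171.

\bibitem{PS} J. P. PINASCO and A. M. SALORT, Asymptotic behavior of the curves in the Fu\v c\'ik spectrum, arXiv:1609.08193.

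\bibitem{Sc} M. SCHECHTER, The Fu\v c\'ik spectrum, Indiana Univ. Math. J., 43 (1994), 1139-1157.

\bibitem{Y1} Y. YOMDIN, The geometry of critical and near-critical values of differentiable mappings, Math. Ann., 264 (1983), 495-515.

\bibitem{Y2} Y. YOMDIN, Semialgebraic complexity of functions, J. Complexity, 21 (2005), 111-148.

\end{thebibliography}
\end{document}
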